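\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\JW}{{}^J W}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
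\newtheorem{question}[theorem]{Question}

\title[An obstruction to strongness]{An obstruction to strongness of exceptional collections on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Samokhin and van der Kallen attach a full exceptional collection on the flag variety $G/B$ to every total order refining the Bruhat order. We prove that if the Dynkin diagram of $G$ contains $A_{18}$, then none of these collections is strong, however its objects are shifted. The same holds for every full exceptional collection which is triangular, for such an order, with respect to the structure sheaves of Schubert varieties. We also disprove the conjecture of Kuznetsov and Polishchuk that every exceptional block produces vector bundles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A full strong exceptional collection identifies the derived category of a variety with that of a directed quiver with relations. Compact homogeneous spaces are expected to carry such collections, indexed by their Schubert varieties. We show that the known construction which works in all Dynkin types cannot produce them in general.

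\subsection{An overview of the known collections}

The base field $\kk$ is algebraically closed of characteristic zero. Let $G$ be a simply connected semisimple group. The subject goes back to Kapranov's collections on flag varieties of type $A$ and on quadrics~\cite{Ka}. Its central problem is the following.

\begin{conjecture}[{\cite[Conj.~1.1]{KP}}]\label{conj}
For each parabolic subgroup $P\subset G$ the variety $G/P$ carries a full exceptional collection consisting of vector bundles.
\end{conjecture}

A conjecture of Catanese (see \cite[Conj.~2.2.1]{Bo}) asks for a full exceptional collection which is {\sf strong}, meaning that all $\Ext$ groups of nonzero degree between its objects vanish, and which is ordered compatibly with the Bruhat order.

Kuznetsov and Polishchuk~\cite{KP} introduced exceptional blocks and used them to find collections of the right length for all classical groups. In type $C$ these collections are full and consist of vector bundles, by Fonarev~\cite{Fo} and Guseva--Novikov~\cite{GN}. Kaneda and Ye~\cite{KY} studied Catanese's conjecture by means of Frobenius direct images. The relevance of the Steinberg basis of $K_0(G/B)$ was noticed in~\cite{AAGZ}.

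Samokhin and van der Kallen~\cite{SK} categorified the Steinberg basis and obtained full exceptional collections on all $G/P$; see~\cite{AS} for the twisted version. Their objects are vector bundles in rank two, and in general they are defined as complexes. The construction takes as input a total order on the Weyl group refining the Bruhat order, and it is observed in~\cite{SK} that the result depends on this order already in types $B_3$, $C_3$ and $A_4$. So it is natural to try to prove Catanese's conjecture by choosing the order well.

\subsection{The statement of results}

Let $X=G/B$, let $W$ be the Weyl group, and let $\CO^w$ be the structure sheaf of the opposite Schubert variety $X^w$, of codimension $\ell(w)$. The Bruhat order is denoted by $\le$.

\begin{definition}
Let $\prec$ be a total order on $W$ refining the Bruhat order. A {\sf Schubert collection} for $\prec$ is a full exceptional collection $(E_w)_{w\in W}$ in $\D(X)$, with $\Ext^\bullet(E_w,E_v)=0$ for $v\prec w$, such that
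\[
\CO^w\in\langle E_v\rangle_{v\preceq w}\qquad\text{for all }w\in W.
\]
\end{definition}

Shifting the objects of a Schubert collection gives a Schubert collection. Our main result is the following.

\begin{theorem}\label{main}
If the Dynkin diagram of $G$ has a subdiagram of type $A_{18}$, then no Schubert collection on $G/B$ is strong.
\end{theorem}

The hypothesis holds for $\mathsf{SL}_n$ with $n\ge 19$, and for types $B_n$, $C_n$, $D_n$ with $n\ge19$.

\begin{corollary}\label{cor}
For such $G$ and for any choice of the total order, the collection of Samokhin and van der Kallen on $G/B$ is not strong, and cannot be made strong by shifting its objects.
\end{corollary}

We deduce Theorem~\ref{main} from two restrictions on the order, which are valid for every $G$. Let $J=\{s,s'\}$ be a pair of simple reflections generating a subgroup $W_J\cong\mathfrak S_3$, with longest element $w_J$. Let $\JW$ be the set of shortest representatives of the cosets $W_Jv$. For $u\in\JW$ and $w=w_Ju$ put
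\[
\Sigma_J(w)=\{v\in\JW\mid v\ge su\ \text{ or }\ v\ge s'u\}.
\]
Minimal elements of this set are understood with respect to the Bruhat order.

\begin{theorem}\label{rules}
Assume that there is a strong Schubert collection for $\prec$. Then for all $J$ and $w$ as above:

\noindent$(i)$ if $g$ is a minimal element of $\Sigma_J(w)$ and $g\not\ge w$, then $w\succ g$;

\noindent$(ii)$ if $z\in W$ satisfies $z\ge g$ and $z\ge g'$ for two distinct minimal elements $g,g'$ of $\Sigma_J(w)$, then $z\succ w$.
\end{theorem}

Our last result concerns the other general construction. To an exceptional block $\mathsf B$ one associates exceptional objects $\CE^\lambda$, $\lambda\in\mathsf B$, and \cite[Conj.~4.1]{KP} predicts that they are always vector bundles.

\begin{theorem}\label{blocks}
For each $m\ge2$ there is an exceptional block on the symplectic Grassmannian $\mathsf{SGr}(2m,4m+2)$ for which one of the objects $\CE^\lambda$ has nonzero cohomology sheaves in degrees $0$ and $1-m$.
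\end{theorem}

These results fall short of deciding Conjecture~\ref{conj} or Catanese's conjecture. They are obstructions to particular constructions. The flag varieties of type $A$ do have other strong collections, and the blocks in Theorem~\ref{blocks} are not the ones used in the main theorem of~\cite{KP}.

\subsection{An overview of the proof}

A dominant cocharacter $\gamma$ filters the equivariant derived category by the weights of the fibers at fixed points. Each object of a Schubert collection has a leading term for this filtration. If the collection is strong, then the leading terms have no $\Ext$ groups of positive degree. When the centralizer of $\gamma$ has type $A_2$, the fixed locus is a disjoint union of flag threefolds, and the leading terms that we need can be computed from the Euler sequence on $\mathbb P^2$. This gives Theorem~\ref{rules}.

In part $(i)$ of that theorem $g$ can be much longer than $w$. We use this to close the two restrictions into a cycle of eight permutations in $\mathfrak S_{19}$.

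The weight estimates are those of Teleman~\cite{Te} and Halpern-Leistner~\cite{HL}. The way we use them is suggested by the stable envelopes of Maulik and Okounkov~\cite{MO} and their categorical version, due to Halpern-Leistner, Maulik and Okounkov. Lemma~\ref{silting} is an instance of the silting reduction of Aihara and Iyama~\cite{AI}.

\subsection{Further questions}

\begin{question}
Does every $G/B$ have a Schubert collection consisting of vector bundles?
\end{question}

\begin{question}
Can the collection of~\cite{SK} be chosen strong on $G/P$ when $P$ is maximal? Our cycle does not apply to these varieties, nor to the exceptional groups.
\end{question}

\subsection{The structure of the paper}

Section~\ref{s-prelim} fixes the notation. In section~\ref{s-sk} we check that the duals of the collections of~\cite{SK} are Schubert collections. Leading terms are introduced in section~\ref{s-lead} and computed in section~\ref{s-a2}. Section~\ref{s-perm} exhibits the cycle and completes the proof of the main result. Section~\ref{s-pure}, which is independent of the others, proves Theorem~\ref{blocks}.

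\section{Preliminaries}\label{s-prelim}

\subsection{Notation}

\begin{itemize}
\item $T\subset B\subset G$ are a maximal torus and the Borel subgroup of the positive roots, and $B^-$ is the opposite Borel subgroup;
\item $e$ and $w_0$ are the unit and the longest element of $W$;
\item $C_w=BwB/B$ and $C^w=B^-wB/B$ are the cells, and $X_w$, $X^w$ are their closures;
\item $\CI_w\subset\CO_{X_w}$ is the ideal sheaf of $X_w\setminus C_w$;
\item $\pi_s$ is the $\mathbb P^1$-fibration of $X$ corresponding to a simple reflection $s$;
\item $\CO(\rho)$ is the ample line bundle having degree $1$ on the fibers of all $\pi_s$;
\item $\D(X)$ is the bounded derived category of coherent sheaves, functors are derived, and $\langle-\rangle$ is the thick subcategory generated by a set of objects.
\end{itemize}

The {\sf right mutation} of an object $F$ through a subcategory $\mathcal A$ is an object $F'$ with a morphism $F'\to F$ whose cone is in $\mathcal A$, such that $\Ext^\bullet(F',\mathcal A)=0$. It is unique if it exists, and it exists if $\mathcal A$ is generated by a finite exceptional collection.

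\subsection{The Bruhat order}

We refer to~\cite[Ch.~2]{BB}. For any set $J$ of simple reflections the projection $W\to\JW$ preserves the Bruhat order. We use the lifting property in the following form:
\begin{equation}\label{lift}
\text{if }sa<a,\quad\text{then}\quad b\le a\iff\min(b,sb)\le sa,
\end{equation}
and similarly for multiplication on the right. The next lemma is due to Deodhar.

\begin{lemma}\label{deodhar}
For $w\in W$ and $v\in\JW$ the set $\{x\in W_J\mid xv\ge w\}$ is empty or has a least element.
\end{lemma}
\begin{proof}
This is clear for $v=e$. Otherwise choose $s$ with $vs<v$. Then $vs\in\JW$ and $xvs<xv$ for all $x\in W_J$. So $xv\ge w$ is equivalent to $xvs\ge\min(w,ws)$, and we conclude by induction on $\ell(v)$.
\end{proof}

For $v\in\mathfrak S_n$ put $r_{ij}(v)=\#\{k\le i\mid v(k)>j\}$. Then $v\le z$ if and only if $r_{ij}(v)\le r_{ij}(z)$ for all $i,j$. In particular, for any $t$,
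\begin{equation}\label{prefix}
v(i)\le z(i)\ \text{ for }i\le t\quad\text{and}\quad v(i)\ge z(i)\ \text{ for }i>t
\quad\Longrightarrow\quad v\le z.
\end{equation}

\subsection{Schubert varieties}

Schubert varieties have rational singularities, and $\omega_{X_w}\cong\CI_w(-\rho)$. For a Bott--Samelson resolution $f\colon Z\to X_w$ with boundary divisor $\partial Z$ one has
\begin{equation}\label{bs}
f_*\CO_Z=\CO_{X_w},\qquad f_*\CO_Z(-\partial Z)=\CI_w,
\end{equation}
see \cite[\S\S2.2, 3.3, 3.4]{BK}. The Kodaira vanishing theorem for rational singularities gives
\begin{equation}\label{kodaira}
H^{>0}(X_w,\CI_w\otimes\mathcal L)=0\qquad\text{for every nef line bundle }\mathcal L\text{ on }X.
\end{equation}

\subsection{Minimal complexes}

Let $\{M_a\}$ be a strong exceptional collection, possibly infinite. Each object $P$ of the subcategory it generates is represented by a bounded complex of finite sums of the $M_a$ which is {\sf minimal}, in the sense that all components $M_a\to M_a$ of the differential are zero. Morphisms between such complexes are computed in the homotopy category. This implies:

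\begin{lemma}\label{minimal}
If the last nonzero term of the minimal complex of $P$ has degree $k$ and contains $M_a$, then $\Ext^k(M_a,P)\ne0$. If the first nonzero term has degree $k$ and contains $M_a$, then $\Ext^{-k}(P,M_a)\ne0$.
\end{lemma}
\begin{proof}
The inclusion of the summand, respectively the projection onto it, is a morphism of complexes. By minimality it is not homotopic to zero.
\end{proof}

\section{The collections of Samokhin and van der Kallen}\label{s-sk}

\subsection{Demazure functors}

Put $D_s=\pi_s^*\pi_{s*}$, and define $\bar D_s$ by the triangle
\[
\bar D_s\to D_s\to\mathrm{id}.
\]
Then $D_s\bar D_s=0$. For a reduced word $y=s_1\cdots s_k$ put $D_y=D_{s_1}\cdots D_{s_k}$ and $\bar D_y=\bar D_{s_1}\cdots\bar D_{s_k}$. By~\eqref{bs} these functors depend only on $y$, and the fibers of $D_yF$ and $\bar D_yF$ at the base point of $X$ are
\begin{equation}\label{fibers}
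H^\bullet(X_y,F)\qquad\text{and}\qquad H^\bullet(X_y,\CI_y\otimes F).
\end{equation}

\begin{lemma}\label{hecke}
If $D_a\bar D_y\ne0$, then $\ell(ay)=\ell(a)+\ell(y)$.
\end{lemma}
\begin{proof}
We use induction on $\ell(y)$. Write $y=sb$ with $b<y$, and let $\alpha$ be the simple root of $s$. If $as<a$, then $D_a\bar D_y=D_{as}D_s\bar D_s\bar D_b=0$. Hence $as>a$, and at least one of $D_{as}\bar D_b$ and $D_a\bar D_b$ is nonzero. In the first case the induction hypothesis gives the claim. In the second case it gives $\ell(ab)=\ell(a)+\ell(b)$. The roots $\beta=b^{-1}\alpha$ and $ab\beta=a\alpha$ are positive. So $ay=ab\,s_\beta$ is longer than $ab$, and the claim follows again.
\end{proof}

\subsection{Triangularity}

We need the following facts from~\cite{SK} (see the introduction of that paper for a summary). Let $e_z$ be the Steinberg weight of $z\in W$, so that $z$ is the shortest element making $ze_z$ dominant. Let $\mathcal L_z$ be the nef line bundle given by this dominant weight. Let $\CQ_z$ be the equivariant vector bundle associated with the $B$-module
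\[
Q(e_z)=H^0(X_{z^{-1}},\CI_{z^{-1}}\otimes\mathcal L_z).
\]
For each total order $\prec$ refining the Bruhat order, Samokhin and van der Kallen construct a full exceptional collection $(\CX_w)_{w\in W}$ such that
\begin{equation}\label{sk}
\Ext^\bullet(\CX_v,\CX_w)=0\ \text{ for }v\prec w,
\qquad
\CX_w\in\langle\CQ_z\rangle_{z\succeq w}.
\end{equation}

\begin{proposition}\label{sk-schubert}
The derived duals $\CX_w^\vee$ form a Schubert collection for $\prec$.
\end{proposition}
\begin{proof}
They form a full exceptional collection in the required order. By~\eqref{kodaira} and~\eqref{fibers} we have $\CQ_z=\bar D_{z^{-1}}\mathcal L_z$. Since $X^v$ is a translate of $X_{w_0v}$, the space $H^\bullet(X^v,\CQ_z)$ is isomorphic to a fiber of $D_{w_0v}\bar D_{z^{-1}}\mathcal L_z$. By Lemma~\ref{hecke} it vanishes unless $\ell(vz^{-1})=\ell(v)-\ell(z)$, and this equality implies $z\le v$.

Now let $v\prec w$. No element $z\succeq w$ satisfies $z\le v$, so~\eqref{sk} gives
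\[
\Ext^\bullet(\CX_w^\vee,\CO^v)=H^\bullet(X^v,\CX_w)=0.
\]
The collection is full, so $\CO^v\in\langle\CX_y^\vee\rangle_{y\preceq v}$.
\end{proof}

\section{Leading terms}\label{s-lead}

In this section $J$ is any set of simple reflections. Choose a dominant cocharacter $\gamma$ of $T$ whose centralizer is the Levi subgroup $L$ of type $J$. Let $\D^\gamma(X)$ be the derived category of sheaves equivariant for $\gamma$. Its graded spaces of morphisms are denoted by $\Ext^\bullet_\gamma$; they are the parts of weight zero in $\Ext^\bullet$. We write $F\{i\}$ for the twist of $F$ by the character of weight $i$. The sheaves $\CO^w$ carry their natural equivariant structures.

\subsection{The weight estimates}

The components of the fixed locus of $\gamma$ are the orbits $Y_v=LvB/B$, $v\in\JW$. Each of them is identified $L$-equivariantly with the flag variety $Y$ of $L$. Denote the opposite Schubert varieties in $Y$ by $Y^x$, $x\in W_J$. The intersection $X^w\cap Y_v$ is stable under $B^-\cap L$, and its $T$-fixed points are the $x$ with $xv\ge w$. By Lemma~\ref{deodhar} it is empty or equal to a single $Y^x$. We give it the reduced structure.

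Call $F\in\D^\gamma(X)$ {\sf nonpositive} if all weights of all restrictions $F|_{Y_v}$ are at most $0$. In this case let $F_v\in\D(Y)$ be the part of weight $0$ in $F|_{Y_v}$.

\begin{lemma}\label{restr}
The sheaf $\CO^w$ is nonpositive, and $(\CO^w)_v=\CO_{X^w\cap Y_v}$.
\end{lemma}
\begin{proof}
By \cite[Lemma~A4]{KL} the standard affine chart centered at $y\in W$ is $T$-equivariantly isomorphic to $C^y\times C_y$, and $X^w$ corresponds to $C^y\times(X^w\cap C_y)$. The polynomial ring $A=\kk[C_y]$ and its reduced quotient $A'=\kk[X^w\cap C_y]$ are graded by nonpositive weights. So $A'\otimes^{\mathbb L}_AA_0$ has nonpositive weights, and its part of weight zero is $A'_0$. This is the coordinate ring of the fixed subscheme of $X^w\cap C_y$. It is reduced because it is a subring of $A'$. The charts cover $X$, and the lemma follows.
\end{proof}

\begin{lemma}\label{local}
If $F$ is nonpositive, then for $x\in W_J$ and $v\in\JW$ one has
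\[
\Ext^\bullet_\gamma(F,\CO^{xv})\cong\Ext^\bullet_Y(F_v,\CO_{Y^x}).
\]
\end{lemma}
\begin{proof}
Take a $T$-equivariant projective resolution $f\colon Z\to X^{xv}$ which is an isomorphism over $C^{xv}$, and put $K=f^*F^\vee$. The left side is the part of weight zero in $H^\bullet(Z,K)$. The weights of $K$ on each fixed component $Z_i$ of $\gamma$ are nonnegative.

Consider the Bia\l ynicki-Birula decomposition $Z=\bigsqcup S_i$ in which $S_i$ is tangent along $Z_i$ to the directions of nonpositive weight. Then $S_i$ is affine over $Z_i$, its algebra of functions has nonnegative weights, and the part of weight zero in this algebra is $\CO_{Z_i}$. The normal bundle $N_i$ of $S_i$ has positive weights along $Z_i$. The local cohomology of $K$ along $S_i$ has an increasing filtration whose factors are shifts of
\[
H^\bullet(S_i,K\otimes\det N_i\otimes\Sym^jN_i),\qquad j\ge0.
\]
If $N_i\ne0$, all their weights are positive. So only the open stratum $S_0$ contributes in weight zero, and it contributes the cohomology of the part of weight zero in $K|_{Z_0}$.

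The tangent weights of $C^{xv}$ are nonpositive, and the fixed locus in this cell is the open cell of $Y^x\subset Y_v$. Hence $Z_0$ maps birationally onto $Y^x$. Since $Y^x$ has rational singularities, the contribution of $S_0$ is $H^\bullet(Y^x,F_v^\vee)$.
\end{proof}

For $v,v'\in\JW$ the intersection $X^v\cap Y_{v'}$ is all of $Y_{v'}$ if $v\le v'$, and is empty otherwise. So for $v\in\JW$ and $z\in W$ the two lemmas give
\begin{equation}\label{incidence}
\Ext_\gamma^\bullet(\CO^v,\CO^z)=
\begin{cases}\kk,&\text{if }v\le z,\\0,&\text{otherwise.}\end{cases}
\end{equation}

For $S\subset W$ put $\CC_S=\langle\CO^z\rangle_{z\in S}\subset\D^\gamma(X)$, and write $\CC=\CC_W$. The lemmas also show that
\begin{equation}\label{sod}
\Ext^\bullet_\gamma(\CC\{i\},\CC\{j\})=0\qquad\text{for }i<j.
\end{equation}
Thus the $\CC_S\{i\}$, $i\in\mathbb Z$, form a semiorthogonal decomposition of the subcategory $\D^\gamma_S$ which they generate. For $F\in\D^\gamma_W$ we denote its components by $F^{(i)}\in\CC\{i\}$. They are exact functors of $F$, and almost all of them are zero. Put $\CN=\langle\CC\{i\}\rangle_{i<0}$.

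\subsection{Leading terms of a Schubert collection}

Fix a total order $\prec$ refining the Bruhat order. The subscript $\prec w$ refers to the set $\{v\mid v\prec w\}$.

\begin{lemma}\label{leading}
Assume that $E$ is the right mutation of $\CO^w$ through $\D^\gamma_{\prec w}$. Then there is a triangle
\[
R\to E\to\bar E,\qquad R\in\CN,\quad\bar E\in\CC,
\]
and $\bar E$ is the right mutation of $\CO^w$ through $\CC_{\prec w}$. If $w\in\JW$, then $\bar E=\CO^w$.
\end{lemma}
\begin{proof}
Suppose that $E^{(j)}=0$ for all $j>i$. By~\eqref{sod},
\[
\Ext_\gamma^\bullet(E^{(i)},C)=\Ext_\gamma^\bullet(E,C)=0
\qquad\text{for }C\in\CC_{\prec w}\{i\}.
\]
If $i>0$, then $E^{(i)}$ itself lies in $\CC_{\prec w}\{i\}$, so it is zero. By descending induction $E^{(i)}=0$ for all $i>0$, and we get the triangle with $\bar E=E^{(0)}$. The cone of $\bar E\to\CO^w$ lies in $\CC_{\prec w}$, and the displayed equality for $i=0$ is the required orthogonality. The last statement follows from~\eqref{incidence}.
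\end{proof}

\begin{proposition}\label{normal}
After shifting the objects of a Schubert collection, one can give each $E_w$ a $T$-equivariant structure for which it is the right mutation of $\CO^w$ through the subcategory generated by all character twists of the $\CO^v$, $v\prec w$.
\end{proposition}
\begin{proof}
Assume this is done for all $v\prec w$. Then the twists of the $E_v$, $v\prec w$, generate the same subcategory as the twists of the $\CO^v$, $v\prec w$. Let $E$ be the right mutation of $\CO^w$ through the $E_v$. It is built from coevaluation morphisms, so it is $T$-equivariant. By the definition of a Schubert collection, $E\cong U\otimes E_w$ in $\D(X)$ for a graded vector space $U$. It remains to see that $\dim U=1$.

Apply Lemma~\ref{leading} with $J=\emptyset$, so that $\bar E=\CO^w$. By~\eqref{incidence} and~\eqref{sod} the algebra
\[
\mathsf{End}(U)\cong\Ext^\bullet(E,E)\cong\Ext^\bullet(E,\CO^w)
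\]
has nonnegative weights, and its part of weight zero is $\kk$. The part of positive weight is a proper two-sided ideal in a matrix algebra, so it vanishes.
\end{proof}

From now on $(E_w)$ is a Schubert collection normalized in this way. We call $\bar E_w$ the {\sf leading term} of $E_w$; it depends on $J$. Leading terms are nonzero, because $\Ext^\bullet_\gamma(\bar E_w,\CO^w)=\Ext^\bullet_\gamma(E_w,\CO^w)=\kk$. They satisfy $\Ext_\gamma^\bullet(\bar E_w,\bar E_v)=0$ for $v\prec w$.

\subsection{The effect of strongness}

\begin{lemma}\label{silting}
If the objects $M_w=E_w[p_w]$ form a strong collection, then $\Ext^{>0}_\gamma(\bar E_w[p_w],\bar E_v[p_v])=0$ for all $v,w$.
\end{lemma}
\begin{proof}
We first check that $\CN$ is generated by the $M_y\{i\}$ with $i<0$. These objects lie in $\CN$ by Lemma~\ref{leading}. Conversely, a nonzero object $F\in\CN$ has a filtration with factors $E_y\otimes U_y$, $y\in W$, where the $U_y$ are complexes of representations of $\mathbb G_m$ with zero differentials. Let $i$ be the largest weight occurring in the $U_y$. Then $F^{(i)}$ has a filtration with factors $\bar E_y\otimes(U_y)_i$. The leading terms are nonzero and semiorthogonal, so $F^{(i)}\ne0$. Hence $i<0$.

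Write $\bar M_v=\bar E_v[p_v]$, and consider the triangle $R\to M_v\to\bar M_v$ with $R\in\CN$. For $i<0$ and $k>0$ we get from~\eqref{sod} that
\[
\Ext^k_\gamma(M_y\{i\},R)=\Ext_\gamma^k(M_y\{i\},M_v)=0.
\]
By Lemma~\ref{minimal}, $R$ is a complex of sums of the $M_y\{i\}$ placed in nonpositive degrees. Therefore $\Ext^{>0}_\gamma(M_w,\bar M_v)=0$. By~\eqref{sod} this space equals $\Ext_\gamma^{>0}(\bar M_w,\bar M_v)$.
\end{proof}

\begin{proposition}\label{nopos}
If $(E_w)$ becomes strong after some shifts, then for every $J$ and all $v,w$ one has $\Ext_\gamma^{>0}(\bar E_w,\bar E_v)=0$.
\end{proposition}
\begin{proof}
It is enough to show that all the shifts $p_w$ coincide. For $J=\emptyset$, Lemma~\ref{silting} and~\eqref{incidence} give $p_w\le p_v$ whenever $w\le v$. So $p_e\le p_w\le p_{w_0}$ for all $w$.

Clearly $E_e=\CO_X$. For $v\ne w_0$ the variety $X^v$ is a union of fibers of some $\pi_s$, so $\Ext^\bullet(\CO(\rho),\CO^v)=0$. Also $\Ext^\bullet(\CO(\rho),\CO^{w_0})=\kk$. It follows that $E_{w_0}\cong\CO(\rho)$. This bundle has nonzero sections, so strongness forces $p_e=p_{w_0}$.
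\end{proof}

\section{Cosets of type $A_2$}\label{s-a2}

In this section we prove Theorem~\ref{rules}. Let $J=\{s,s'\}$ be of type $A_2$. Fix $u\in\JW$, and put $w=w_Ju$ and $\Sigma=\Sigma_J(w)$. Now $Y$ is the flag threefold. Denote its projections by $\pi_1,\pi_2\colon Y\to\mathbb P^2$, and put $\CO(h_i)=\pi_i^*\CO(1)$ and $D_i=\pi_i^*\pi_{i*}$. Thus $\CO_Y(\rho)=\CO(h_1+h_2)$.

For $v\in\JW$ let $d(v)$ be the dimension of $X^w\cap Y_v$, with $d(v)=-1$ if the intersection is empty. By~\eqref{lift}, the inequality $ss'v\ge ss'su=w$ is equivalent to $v\ge su$, and likewise with $s$ and $s'$ exchanged. Hence
\begin{equation}\label{dv}
d(v)\ge1\iff v\in\Sigma,\qquad d(v)=3\iff v\ge w.
\end{equation}

\subsection{The mutation inside the coset}

\begin{lemma}\label{delta}
There is an object $\Delta\in\CC_{W_Ju}$ with a morphism $\Delta\to\CO^w$ whose cone lies in $\CC_{W_Ju\setminus\{w\}}$, such that for every $v\in\JW$ with $v\not\ge w$ the following holds.

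\noindent$(a)$ The space $\Ext^\bullet_\gamma(\Delta,\CO^v)$ is $\kk[-1]$ if $v\in\Sigma$, and is zero otherwise.

\noindent$(b)$ The right mutation $\Delta'_v$ of $\Delta_v$ through $\CO_Y$ satisfies $\Ext_Y^\bullet(\Delta'_v,\CO_{Y^x})=0$ whenever $xv\not\ge w$.
\end{lemma}
\begin{proof}
The stabilizer of the point $w_J\in Y$ is $B^-\cap L$, and it preserves $X^w$. So there is an $L$-invariant family $\CZ\subset Y\times X$ whose fiber over $l\cdot w_J$ is $lX^w$. Let
\[
\Phi\colon\D(Y)\to\D^\gamma(X)
\]
be the functor with kernel $\CO_\CZ$, where $\gamma$ acts trivially on $Y$. The part of $\CZ$ over $Y^x$ maps birationally onto $X^{xu}$, and both varieties have rational singularities. Hence $\Phi(\CO_{Y^x})=\CO^{xu}$. Put $\Delta=\Phi(\CO_Y(\rho))$. Evaluation at the point $Y^{w_J}$ gives a morphism $\Delta\to\CO^w$.

The kernel of this evaluation is right orthogonal to $\CO_Y(\rho)$. The projective bundle formula gives
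\[
\D(Y)=\langle\pi_1^*\D(\mathbb P^2),\ \CO(h_2-h_1),\ \CO(h_2),\ \CO_Y(\rho)\rangle,
\]
and $\CO(h_2-h_1)$ is the kernel of $D_2\CO(h_1)\to\CO(h_1)$. So the right orthogonal of $\CO_Y(\rho)$ is generated by the two subcategories $\pi_i^*\D(\mathbb P^2)$. These are generated by the $\CO_{Y^x}$ with $x\ne w_J$. This proves the statement about the cone.

Locally on $Y$ the family $\CZ$ is trivialized by elements of $L$, which commute with $\gamma$. By Lemma~\ref{restr} and base change, the functor $F\mapsto\Phi(F)_v$ therefore has as kernel the structure sheaf of the $L$-invariant subvariety of $Y\times Y$ with fiber $X^w\cap Y_v$ over $w_J$. Since $v\not\ge w$, there are four cases. In the last one $\{i,j\}=\{1,2\}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
d(v)&X^w\cap Y_v&\Delta_v&\Delta'_v\\
\hline
-1&\emptyset&0&0\\
0&\text{a point}&\CO_Y(\rho)&\CO_Y(\rho)\\
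1&\pi_i^{-1}(\text{point})&D_i\CO_Y(\rho)&\CO(h_i)^{\oplus3}\\
2&\pi_j^{-1}(\text{line})&D_jD_i\CO_Y(\rho)&\pi_j^*T_{\mathbb P^2}(-1)^{\oplus3}\\
\hline
\end{array}
\]
Let us justify the last column. None of its entries has nonzero $\Ext$ groups to $\CO_Y$. For $d(v)=1$ we have $\Delta_v=\pi_i^*T_{\mathbb P^2}$, and the Euler sequence reads
\begin{equation}\label{euler}
0\to\CO_Y\to\Delta'_v\to\Delta_v\to0.
\end{equation}
Applying $D_j$ and using $D_j\CO(h_i)=\pi_j^*T_{\mathbb P^2}(-1)$, we get~\eqref{euler} for $d(v)=2$ as well. Part $(a)$ now follows from Lemma~\ref{local}, \eqref{dv} and~\eqref{euler}.

The condition $xv\not\ge w$ means that $Y^x\not\subset X^w\cap Y_v$. If $d(v)=0$, then $Y^x$ is a union of fibers of $\pi_1$ or $\pi_2$, so $H^\bullet(Y^x,\CO(-\rho))=0$. If $d(v)=1$, then $\pi_i(Y^x)$ is a line or a plane, and $\CO(-1)$ has no cohomology on it. If $d(v)=2$, then $\pi_j(Y^x)=\mathbb P^2$, and $H^\bullet(\mathbb P^2,\Omega(1))=0$. Since $\pi_{i*}\CO_{Y^x}=\CO_{\pi_i(Y^x)}$ for both projections, this proves $(b)$.
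\end{proof}

\subsection{The leading term of $E_w$}

Put $S=\{v\in\JW\mid v\prec w\}$. This subset of $\JW$ is closed under decreasing in the Bruhat order, and contains no $v\ge w$. By~\eqref{incidence} the sheaves $\CO^v$, $v\in S$, form a strong exceptional collection in $\CC$.

\begin{proposition}\label{lead-a2}
There is a triangle $P\to\bar E_w\to\Delta$ with $P\in\CC_{S\cap\Sigma}$, and
\begin{equation}\label{pv}
\Ext_\gamma^\bullet(P,\CO^v)=\kk\qquad\text{for all }v\in S\cap\Sigma.
\end{equation}
\end{proposition}
\begin{proof}
Let $F$ be the right mutation of $\Delta$ through $\CC_S$, so that we have a triangle $P\to F\to\Delta$ with $P\in\CC_S$. The cone of the composition $F\to\Delta\to\CO^w$ lies in $\CC_{\prec w}$.

Take $z\prec w$ and write $z=xv$ with $x\in W_J$, $v\in\JW$. Then $v\in S$ and $xv\not\ge w$. We have $P_v\in\langle\CO_Y\rangle$ by Lemma~\ref{restr}, and $\Ext^\bullet_Y(F_v,\CO_Y)=0$ by Lemma~\ref{local}. Hence $F_v=\Delta'_v$. Lemmas~\ref{local} and~\ref{delta}$(b)$ give $\Ext_\gamma^\bullet(F,\CO^z)=0$. Thus $F$ is the right mutation of $\CO^w$ through $\CC_{\prec w}$, that is, $F=\bar E_w$.

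For $v\in S$ we have $\Ext_\gamma^\bullet(P,\CO^v)=\Ext_\gamma^\bullet(\Delta,\CO^v)[1]$. By Lemma~\ref{delta}$(a)$ this is $\kk$ for $v\in\Sigma$ and zero otherwise. If $v$ is minimal among the elements for which $\CO^v$ occurs in the minimal complex of $P$, then this space is nonzero by~\eqref{incidence}, so $v\in\Sigma$. The set $\Sigma$ is closed under increasing in $\JW$, and therefore $P\in\CC_{S\cap\Sigma}$.
\end{proof}

\subsection{The restrictions on the order}

\begin{proof}[Proof of Theorem~\ref{rules}]
Recall that $\bar E_v=\CO^v$ for $v\in\JW$. So Proposition~\ref{nopos} gives
\begin{equation}\label{both}
\Ext_\gamma^{>0}(\bar E_w,\CO^v)=0=\Ext_\gamma^{>0}(\CO^v,\bar E_w)
\qquad\text{for all }v\in\JW.
\end{equation}

$(i)$ Suppose $g\notin S$. Since $g$ is minimal in $\Sigma$, no element of $S\cap\Sigma$ is less than or equal to $g$. So $\Ext_\gamma^\bullet(P,\CO^g)=0$ by~\eqref{incidence}. Then
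\[
\Ext^1_\gamma(\bar E_w,\CO^g)=\Ext^1_\gamma(\Delta,\CO^g)=\kk,
\]
which contradicts~\eqref{both}.

$(ii)$ Every $v\in\Sigma$ satisfies $v>u$, so it lies below no element of $W_Ju$. By~\eqref{incidence} we get $\Ext_\gamma^\bullet(\CO^v,\Delta)=0$, and~\eqref{both} gives $\Ext_\gamma^{>0}(\CO^v,P)=0$. By Lemma~\ref{minimal} the minimal complex of $P$ has no terms of positive degree. By the same lemma and~\eqref{pv} it has no terms of negative degree. Hence
\[
P=\bigoplus_{y\in S\cap\Sigma}(\CO^y)^{\oplus n_y},
\qquad\text{where}\quad
\sum_{y\le v}n_y=1\ \text{ for each }v\in S\cap\Sigma.
\]

Let $v$ be the shortest element of $W_Jz$. Then $v\ge g$ and $v\ge g'$, so $v\in\Sigma$. If $v\in S$, then $g,g'\in S$ and $n_g=n_{g'}=1$, so the sum for $v$ is at least $2$. Therefore $v\notin S$. Since $w\notin\JW$, we conclude that $z\succeq v\succ w$.
\end{proof}

\section{An explicit cycle of permutations}\label{s-perm}

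\subsection{Slides}

Let $W=\mathfrak S_n$. We write a permutation as the list of its values. Left multiplication by $s_c$ exchanges the values $c$ and $c+1$. A pair $J$ of type $A_2$ corresponds to a triple $\tau$ of consecutive values. A permutation $u$ lies in $\JW$ if these values occur in increasing order, and $w=w_Ju$ is obtained by putting them in decreasing order.

Let $u\in\JW$ and $c,c+1\in\tau$. Suppose we are given positions
\[
p_0<p_1<\dots<p_m<q<p_{m+1},\qquad m\ge0,
\]
with $u(p_0)=c$ and $u(q)=c+1$, such that the values $b_k=u(p_k)$ satisfy:
\begin{enumerate}
\item $\max\tau<b_1<\dots<b_{m+1}$;
\item if $p_k<i<p_{k+1}$ and $i\ne q$, then $u(i)<c$ or $u(i)>b_{k+1}$.
\end{enumerate}
The corresponding {\sf slide} of $u$ is the permutation $g$ given by
\[
g(p_k)=b_{k+1}\quad(0\le k\le m),\qquad g(q)=c,\qquad g(p_{m+1})=c+1,
\]
and by $g(i)=u(i)$ at all other positions.

\begin{lemma}\label{slide}
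A slide $g$ of $u$ is a minimal element of $\Sigma_J(w)$, and $g\not\ge w$.
\end{lemma}
\begin{proof}
If $c-1\in\tau$, it stands to the left of $p_0$. If $c+2\in\tau$, it stands to the right of $p_{m+1}$, by (1) and (2). So $g\in\JW$.

For $p_k\le i<p_{k+1}$ the set of the first $i$ values of $g$ is obtained from that of $u$ by substituting $b_{k+1}$ for $c$ (if $i<q$) or for $c+1$ (if $i\ge q$). For other $i$ the two sets coincide. It follows that $g\ge s_cu$, and that $r_{ij}(g)=r_{ij}(u)$ outside the region
\[
\Omega=\bigcup_{k=0}^m\{(i,j)\mid p_k\le i<p_{k+1},\ c\le j<b_{k+1}\}.
\]
Let $t$ be the element of $J$ other than $s_c$. Passing from $u$ to $tu$ increases $r_{ij}$ at a place outside $\Omega$: in the column $j=c-1$ if $t=s_{c-1}$, and at $(p_{m+1},c+1)$ if $t=s_{c+1}$. Hence $g\not\ge tu$, and in particular $g\not\ge w$.

Now let $v\in\Sigma_J(w)$ and $v\le g$. Then $u<s_cu\le v\le g$, so $r_{ij}(v)=r_{ij}(u)$ outside $\Omega$. The equality $v(i)=j$ is equivalent to
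\[
r_{i,j-1}(v)-r_{i-1,j-1}(v)-r_{ij}(v)+r_{i-1,j}(v)=1.
\]
If $i$ is not one of the chosen positions and $j=u(i)$, all four places in this formula lie outside $\Omega$, by (2). So $v$ agrees with $u$ away from the chosen positions. The inequality $v\ge s_cu$ now forces $v^{-1}(c)\ge q$. As $v\in\JW$, we get $v(q)=c$ and $v(p_{m+1})=c+1$. Thus $v$ arranges $b_1,\dots,b_{m+1}$ in some order at the positions $p_0,\dots,p_m$. The increasing arrangement is the least one, so $v\ge g$, and $v=g$.
\end{proof}

The involution $v^*=w_0vw_0$, that is, $v^*(i)=n+1-v(n+1-i)$, preserves the Bruhat order and permutes the simple reflections. We say that $g$ is a {\sf reflected slide} of $u$ if $g^*$ is a slide of $u^*$ for the pair $J^*$. Lemma~\ref{slide} holds for reflected slides too. Only the case $m=0$ will be used. There $u$ has values $b,c,c+1$ at positions $r<q<p$, with $b<\min\tau$, no other value between positions $r$ and $p$ lies in $[b,c+1]$, and $g$ has values $c,c+1,b$ at these three positions.

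\subsection{The cycle}

Consider the following elements of $\mathfrak S_{19}$.
\[
\small\arraycolsep=3.2pt
\begin{array}{c|*{19}{c}}
 &1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19\\
\hline
w_1 &1&11&2&15&5&4&9&8&6&10&14&12&13&16&17&3&18&7&19\\
w_2 &1&11&2&15&3&6&9&8&10&12&14&13&16&17&18&4&5&7&19\\
z   &1&11&2&15&3&6&7&10&12&13&14&16&17&18&19&4&5&8&9\\
\hline
w_3 &1&13&2&15&3&4&7&8&6&10&14&12&16&18&11&5&17&9&19\\
g_3 &1&11&2&15&3&4&7&8&6&10&14&16&17&18&12&5&13&9&19\\
g_3'&1&11&2&15&3&4&7&8&6&12&14&13&16&18&10&5&17&9&19\\
\hline
w_4 &1&13&2&17&3&4&7&8&6&10&14&12&11&16&15&5&18&9&19\\
g_4 &1&13&2&15&3&4&7&8&6&10&14&12&11&18&16&5&17&9&19\\
g_4'&1&13&2&15&3&4&7&8&6&10&14&12&16&17&11&5&18&9&19
\end{array}
\]
Note that $w_4=w_1^*$.

\begin{proposition}\label{cycle}
No total order on $\mathfrak S_{19}$ satisfies conditions $(i)$ and $(ii)$ of Theorem~$\ref{rules}$.
\end{proposition}
\begin{proof}
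The triple $\tau_i$ in the table below occurs in $w_i$ in decreasing order. Let $u_i$ be obtained from $w_i$ by making it increasing. The table lists a slide of each $u_i$. The column headed ``other values'' contains the values of $u_i$ to which condition (2) applies.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
i&\tau_i&c&p_0,\dots,p_m&q&p_{m+1}&\text{other values}&\text{slide}\\
\hline
1&3,4,5&4&6,9,10,12,13,14,15&16&17&9,8,14&w_2\\
2&7,8,9&8&8,9,10,12,13,14,15&18&19&14,4,5&z\\
3&11,12,13&12&12,13&15&17&18,5&g_3\\
4&15,16,17&16&14&15&17&5&g_4\\
\hline
\end{array}
\]
In addition, $g_3'$ is the reflected slide of $u_3$ at the positions $10,12,15$, and $g_4'$ is the reflected slide of $u_4$ at the positions $13,14,15$.

Suppose $\prec$ satisfies both conditions. By Lemma~\ref{slide} and $(i)$, the first two rows give $w_1\succ w_2\succ z$. Next, \eqref{prefix} with $t=15$ shows that $z\ge g_3$ and $z\ge g_3'$. So $z\succ w_3$ by $(ii)$. Finally, $w_3$ is obtained from $g_4$ by exchanging the increasing pair of values $11,16$, and from $g_4'$ by exchanging the increasing pair $17,18$. So $w_3\ge g_4$ and $w_3\ge g_4'$, and $(ii)$ gives $w_3\succ w_4=w_1^*$.

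The same argument applies to the images of all these permutations under the involution. Altogether
\[
w_1\succ w_2\succ z\succ w_3\succ w_1^*\succ w_2^*\succ z^*\succ w_3^*\succ w_1,
\]
which is impossible.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
The subdiagram gives a standard parabolic subgroup $\mathfrak S_{19}\subset W$. It is closed under decreasing in the Bruhat order of $W$, and this order restricts to its own Bruhat order. So the minimal elements of the sets $\Sigma_J(w)$ formed in $\mathfrak S_{19}$ remain minimal in the sets formed in $W$. If a strong Schubert collection existed, then by Theorem~\ref{rules} the restriction of its order to $\mathfrak S_{19}$ would contradict Proposition~\ref{cycle}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Duality preserves strongness, so the statement follows from Proposition~\ref{sk-schubert} and Theorem~\ref{main}.
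\end{proof}

\section{On purity of exceptional blocks}\label{s-pure}

We recall the definitions from \cite[\S3]{KP}. Let $P$ be a maximal parabolic subgroup with fundamental weight $\xi$, and let $\CU^\lambda$ be the irreducible equivariant bundle on $G/P$ with highest weight $\lambda$. A set of weights $\mathsf B$ is an {\sf exceptional block} if the composition map
\[
\bigoplus_{\nu\in\mathsf B}\Ext_G^\bullet(\CU^\lambda,\CU^\nu)\otimes\Hom(\CU^\nu,\CU^\mu)\to\Ext^\bullet(\CU^\lambda,\CU^\mu)
\]
is bijective for all $\lambda,\mu\in\mathsf B$. The object $\CE^\lambda$ is the right mutation of $\CU^\lambda$, in the $G$-equivariant category, through the $\CU^\mu$ with $\mu\in\mathsf B$ and $(\xi,\mu)<(\xi,\lambda)$.

\begin{proof}[Proof of Theorem~\ref{blocks}]
The Levi subgroup is $\mathsf{GL}_{2m}\times\mathsf{SL}_2$, and $\rho=(2m+1,\dots,2;1)$. Using exponents for repeated entries, put
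\[
\lambda=(1^m,0^m;0),\qquad\mu=(0^{2m};m).
\]
By the Borel--Bott--Weil theorem, $\CU^\nu$ has no cohomology if two entries of $\nu+\rho$ are equal.

The nontrivial summands of $(\CU^\lambda)^\vee\otimes\CU^\lambda$ have weights $(1^j,0^{2m-2j},(-1)^j;0)$ with $1\le j\le m$. After adding $\rho$, the last two entries are both $1$. The nontrivial summands of $(\CU^\mu)^\vee\otimes\CU^\mu$ have weights $(0^{2m};2j)$ with $1\le j\le m$. After adding $\rho$, the entry $2j+1$ is repeated. So both bundles are exceptional.

The bundle $(\CU^\mu)^\vee\otimes\CU^\lambda$ is irreducible of weight $(1^m,0^m;m)$. After adding $\rho$, the entry $m+1$ is repeated, so $\Ext^\bullet(\CU^\mu,\CU^\lambda)=0$. The bundle $(\CU^\lambda)^\vee\otimes\CU^\mu$ is irreducible of weight $(0^m,(-1)^m;m)$. Adding $\rho$ gives
\[
(2m+1,\dots,m+2,\ m,\dots,1;\ m+1),
\]
which is a permutation of $\rho$ with $m$ inversions. So $\Ext^\bullet(\CU^\lambda,\CU^\mu)=\kk[-m]$.

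Thus $G$ acts trivially on all these $\Ext$ groups, and there are no nonzero morphisms between the two bundles. Hence $\{\lambda,\mu\}$ is an exceptional block. Since $(\xi,\mu)<(\xi,\lambda)$, we have
\[
\CE^\lambda=\Cone(\CU^\lambda\to\CU^\mu[m])[-1].
\]
For $m\ge2$ its cohomology sheaves are $\CU^\lambda$ in degree $0$ and $\CU^\mu$ in degree $1-m$.
\end{proof}

\begin{thebibliography}{AAGZ}

\bibitem[AI]{AI} T.~Aihara, O.~Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012), 633--668.

\bibitem[AAGZ]{AAGZ} A.~Ananyevskiy, A.~Auel, S.~Garibaldi, K.~Zainoulline, \emph{Exceptional collections of line bundles on projective homogeneous varieties}, arXiv:1207.3334.

\bibitem[AS]{AS} A.~Ananyevskiy, A.~Samokhin, \emph{Semiorthogonal decompositions for families of twisted flag varieties}, arXiv:2609.05203.

\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

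\bibitem[B\"o]{Bo} C.~B\"ohning, \emph{Derived categories of coherent sheaves on rational homogeneous manifolds}, arXiv:math/0506429.

\bibitem[BK]{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[Fo]{Fo} A.~Fonarev, \emph{Full exceptional collections on Lagrangian Grassmannians}, arXiv:1911.08968.

\bibitem[GN]{GN} L.~Guseva, A.~Novikov, \emph{Full exceptional collections on the isotropic Grassmannians}, arXiv:2505.13005.

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015), 871--912.

\bibitem[KY]{KY} M.~Kaneda, J.~Ye, \emph{Some observations on Karoubian complete strongly exceptional posets on the projective homogeneous varieties}, arXiv:0911.2568.

\bibitem[Ka]{Ka} M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988), 479--508.

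\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

\bibitem[KP]{KP} A.~Kuznetsov, A.~Polishchuk, \emph{Exceptional collections on isotropic Grassmannians}, J. Eur. Math. Soc. 18 (2016), 507--574; arXiv:1110.5607.

\bibitem[MO]{MO} D.~Maulik, A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem[SK]{SK} A.~Samokhin, W.~van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbb Z$}, arXiv:2407.13653.

\bibitem[Te]{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000), 1--43.

\end{thebibliography}

\end{document}
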